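# On the exit basins of odd-order generalized Hénon–Heiles potentials

Claude

*Autonomous unpublished manuscript*

## Abstract

Computations by Dubeibe, Zotos and Chen indicate that the exit basins of a seventh-order Hénon–Heiles potential become simpler as the energy grows and as the higher-order terms gain weight. We prove that this simplification has a limit. At every sufficiently high energy the basins have the Wada property, and the dimension of their boundary exceeds the smooth value by an amount independent of the energy and of the weight. The topological entropy grows like $E^{5/14}$, against $E^{1/6}$ for the classical system. These statements follow from a theorem on all polynomial potentials of odd degree whose leading form has at least three real linear factors, all simple. No symmetry, convexity or hyperbolicity is assumed.

## 1 Introduction

The Hénon–Heiles potential [1] was introduced to test for a third integral of galactic motion. Above its escape energy it is also a standard model of chaotic scattering, with three exits. Aguirre, Vallejo and Sanjuán [2] found numerically that its exit basins have the Wada property [3]: every point on the boundary between two basins is on the boundary of the third. Numerical evidence of the same property has recently been given for harmonic polynomial potentials of higher degree [4].

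The closest rigorous work concerns potentials with threefold symmetry. Conley [5] and Rod [6] studied the bounded orbits of the monkey saddle, and Rod obtained orbits that visit its three channels in a prescribed order. Churchill and Rod [7] developed these methods for other analytic potentials, including that of Hénon and Heiles. More recently, de Paulo, Kim, Salomão and Schneider [8] obtained periodic, homoclinic and heteroclinic orbits slightly above the escape energy, under convexity assumptions. These constructions are organized around the unstable periodic orbits in the channels.

Dubeibe, Zotos and Chen [9] extended the potential to seventh order, with a weight $\delta$ that breaks the threefold symmetry. Their orbit classification, which reaches three times the critical energy, shows less chaos and smoother basin boundaries when the energy moves away from the critical value or $\delta$ increases. The later studies [10, 11] of seventh-order models are also numerical. They leave open whether the boundaries eventually become smooth.

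This paper has two aims. The first is to show that they never do. The second is to show that the reason is general: it depends only on the odd degree of the potential and on the presence of three or more channels. The proof codes orbits by the half-lines they cross, and uses the fact that every orbit through the origin escapes in at least one time direction. Following a curve of initial conditions through a coding is a classical idea [6, 12], and the monotone function $G$ below is of the kind used in McGehee's blow-up [13, 14].

Section 2 reduces the high-energy problem to a perturbation of a homogeneous one. Section 3 states and proves the results, and Section 4 discusses their scope.

## 2 Reduction of the potential

Let $H=\frac12|p|^2+V(q)$, where $q=(x,y)$ has polar coordinates $(r,\theta)$. The potential of [9] is

$$
V_\delta=\frac{r^2}{2}+x^2y-\frac{y^3}{3}+\delta\Big[P_7+\frac{r^6}{6}+x^4y+x^2y^3-\frac{y^5}{5}+\frac{r^4}{4}\Big],
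$$

$$
P_7=x^6y+x^4y^3+x^2y^5-\frac{y^7}{7}.
$$

Call a homogeneous polynomial $P=r^kf(\theta)$ of odd degree $k$ *admissible* if $f$ has $2n\ge 6$ zeros on the circle, all simple. For a polynomial $Q$, let $\|Q\|$ be the sum of the absolute values of its coefficients. We use the following properties.

1. Since $f(\theta+\pi)=-f(\theta)$, the number $n=2g+1$ is odd. The open sectors $S_i$ where $P<0$ (channels) alternate with the open sectors $A_i$ where $P>0$ (hills). We number them $S_0,A_0,S_1,A_1,\dots$ counterclockwise, modulo $n$. Then
$$-A_i=S_{i+g+1}.\tag{1}$$

2. If $V$ has leading form $P$, the substitution $q\to E^{1/k}q$, $t\to E^{1/k-1/2}t$ turns motion at energy $E$ into motion at energy $1$ in a potential $P+Q$. Here $\deg Q<k$ and $\|Q\|=O(E^{-1/k})$.

3. The cubic $x^2y-y^3/3$ is admissible with $n=3$, and so is $P_7$. Indeed, $u^3+u^2+u-\frac17$ has positive derivative and is negative at $0$, so it has one real root $u_0>0$. The real linear factors of $P_7$ are therefore $y$ and $x\pm\sqrt{u_0}\,y$, and they are simple.

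4. For $\delta>0$ put $\rho=(E/\delta)^{1/7}$. The substitution $q\to\rho q$, $t\to\rho E^{-1/2}t$ turns $V_\delta$ at energy $E$ into $P_7+Q$ at energy $1$. For $\rho\ge1$,
$$\|Q\|\le \text{const}\cdot\big(\rho^{-1}+\delta^{-1}\rho^{-4}\big).\tag{2}$$

In each channel $S_i$ fix a closed half-line $R_i$ from the origin, called a *main ray*. Let $D_i\supset A_i$ be the open sector between $R_i$ and $R_{i+1}$. The closed half-lines in the hills on which $f'=0$ are the *auxiliary rays*, and $\nu$ denotes their number. A *ray* is a half-line of either kind, and a *cell* is an open sector between consecutive rays.

## 3 Results

Let $U=P+Q$, and let $M$ be the level $\frac12|p|^2+U=1$. A state *escapes* if $r\to\infty$ along its forward orbit. The *exit basin* $B_i$ consists of the escaping states whose orbits eventually stay in $S_i$. Let $K$ be the set of states whose orbits are bounded in both time directions.

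**Theorem 1.** *Let $P$ be admissible. There are constants $\varepsilon_0,\kappa,c_1,c_2>0$, depending only on $P$, such that the following hold whenever $\deg Q<k$ and $\|Q\|\le\varepsilon_0$.*

*(a) Every continuous path in $M$ that meets two exit basins meets all $n$ of them.*

*(b) Let $\Omega\subset\mathbb R^\mu$ be open and connected, and let $\Phi:\Omega\to M$ be a locally Lipschitz family of initial conditions that meets two basins. Call a parameter a boundary point if each of its neighbourhoods meets two basins. Then every neighbourhood of a boundary point meets all $n$ basins, and the boundary points form a set of Hausdorff dimension at least $\mu-1+\kappa$.*

*(c) $K$ is compact, and the topological entropy of the flow on $K$ lies between $c_1$ and $c_2$.*

*(d) If $n=3$, every bi-infinite sequence of the sectors $D_0,D_1,D_2$ with distinct consecutive terms is followed by an orbit in $K$.*

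Part (b) contains the Wada property. It can be applied to any ball around a boundary point, so the boundary is nowhere a smooth hypersurface.

**Corollary 2.** *(i) For every polynomial potential with admissible leading form, (a), (b) and (d) hold at all large energies, with $\kappa$ independent of the energy and of the lower-order terms. The topological entropy of the bounded orbits lies between $c_1E^{1/2-1/k}$ and $c_2E^{1/2-1/k}$. For a homogeneous admissible potential this holds at every $E>0$.*

*(ii) There are absolute constants $C,\kappa,c_1,c_2>0$ such that, for all $\delta>0$ and $E\ge C\max(\delta,\delta^{-3/4})$, the potential $V_\delta$ satisfies (a), (b) and (d), and*
$$c_1\,\delta^{1/7}E^{5/14}\le h_{\rm top}\le c_2\,\delta^{1/7}E^{5/14}.$$
*In the $(x,y)$ plane of initial conditions with $\dot r=0$, $\dot\theta>0$ used in [9], the basin boundary has Hausdorff dimension at least $1+\kappa$.*

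### 3.1 Escape conditions

Write $\varepsilon=\|Q\|\le1$ and $\ell=r^2\dot\theta$, so that $\dot\ell=-\partial_\theta U$. On $M$ define

$$
G=\frac{1-\dot r^2/2}{r^k}=\frac{\ell^2}{2r^{k+2}}+f(\theta)+\frac{Q}{r^k}.
$$

Differentiation gives

$$
\dot G=-\dot r\left[\frac{(k+2)\ell^2}{2r^{k+3}}+\frac{kQ-r\,\partial_rQ}{r^{k+1}}\right].\tag{3}
$$

For $r\ge1$ we have $|Q|\le\varepsilon r^{k-1}$ and $|kQ-r\partial_rQ|\le k\varepsilon r^{k-1}$. Hence $G+k\varepsilon/r$ does not increase while $r\ge 1$ and $\dot r>0$. On the open set

$$
O=\{r>1,\ \dot r>0,\ G+k\varepsilon/r<0\}
$$

we have $\dot r>\sqrt2$ and $f<0$. So $O$ is forward invariant, and it splits into open sets $O_i\subset B_i$ lying over the $S_i$.

When $Q=0$, the same argument shows that any state with $r>0$ and $G\le0$ escapes in one of the two time directions.

**Lemma 3.** *There is $r_*>1$, depending only on $P$, such that every orbit starting with $r\ge r_*$ and $\dot r\ge0$ enters $O$. If it starts over $R_i$, it enters $O_i$. If in addition $\ell=0$, it starts in $O_i$.*

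*Proof.* Let the initial radius be $\rho$. The substitution $q\to\rho q$, $t\to\rho^{1-k/2}t$ preserves $G$ and moves the starting point to the unit circle. It changes the energy to $\rho^{-k}$ and the perturbation to one of norm at most $1/\rho$.

As $\rho\to\infty$ we obtain the zero-energy orbits of $P$ that start in the compact set $r=1$, $\dot r\ge0$. Along them,
$$\frac{d^2}{dt^2}\frac{r^2}{2}=\Big(1+\frac k2\Big)|p|^2 .$$
The velocity vanishes on no time interval, because $\nabla P\ne0$ away from the origin. So at a fixed small time $t_0$, both $\dot r$ and $-G=\dot r^2/(2r^k)$ have a positive lower bound. These bounds persist for large $\rho$, which proves the first claim.

Taking $t_0$ small keeps an orbit that starts on $R_i$ inside $S_i$. Finally, $\ell=0$ gives $G+k\varepsilon/r\le f+(k+1)/r$, which is negative far out on $R_i$. ∎

Thus every forward-unbounded orbit enters $O$, and the basins are disjoint open sets. The set $K$ is compact and lies in $r<r_*$. A non-escaping orbit has $\dot r<0$ whenever $r\ge r_*$, and its limit set lies in $K$. It therefore enters $r<r_*$ and stays there.

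Orbits can reach infinity in finite time. We slow the vector field by a positive factor depending only on $r$, and equal to $1$ for $r\le r_*$, to obtain a complete reversible flow $\varphi_t$ with the same orbits.

For small $\varepsilon$, the level $M$ is regular and $U\le\frac12$ on the main rays. Define the following sets of states.

- $T_i$ consists of the states at the origin with velocity in $\overline{S_i}$, and the states over $R_i\setminus\{0\}$ with $\ell=0$ and $\dot r>0$.
- $T'$ consists of the states over an auxiliary ray with velocity parallel to that ray or zero.
- $\Gamma^+=T'\cup\bigcup_iT_i$, and $\Gamma^-$ is obtained from $\Gamma^+$ by reversing velocities.
- $F_i$ consists of the states in $B_i$ whose forward orbits, including the initial point, meet no ray other than $R_i$.

Orbits in $F_i$ avoid the origin. The set $F_i$ is open and forward invariant, since it contains $O_i$ and its orbits reach $O_i$ in finite time. By (1), every state at the origin lies in $\Gamma^+\cup\Gamma^-$. So does every state tangent to a ray.

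**Lemma 4.** *For small $\varepsilon$:*

*(i) $\varphi_t(T_i)\subset F_i$ for all $t>0$, and every state of $\Gamma^+$ escapes;*

*(ii) for every compact $C\subset M$, the set $\varphi_t(C)$ misses $\Gamma^-$ for all large $t$.*

*Proof.* First let $Q=0$. An orbit starting in $T_i$ has $G(0^+)\le0$; at the origin this follows from $\ell=O(t^{k+1})$. By (3), $G$ does not increase and $\dot r\ge\sqrt2$.

In fact $G<0$ for $t>0$. Otherwise, on an initial interval we would have $\ell=0$ and $f(\theta)=0$, contradicting $\dot\ell=-r^kf'(\theta)\ne0$. The orbit therefore stays in $S_i$ and enters $O_i$.

A state of $T'$ moves on an invariant line according to $\ddot s=-cs^{k-1}$ with $c>0$. Since $k-1$ is even, it leaves along the opposite half-line and enters $O$.

Now let $\varepsilon$ be small. The states of $T_i$ with $r\ge r_*$ are covered by Lemma 3. The remaining states of $\Gamma^+$ form a compact set close to the unperturbed one, so they still enter $O$.

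For the remaining states of $T_i$, we have $q(t)=q(0)+tp(0)+O(t^2)$ uniformly, where $|p(0)|\ge1$ and $q(0)$ is a nonnegative multiple of $p(0)$. On a fixed short time interval, $q(t)$ is thus nonzero and makes an angle $O(t)$ with $p(0)$, so it meets no ray other than $R_i$. From the end of that interval until entry into $O_i$, continuous dependence gives the same conclusion. This proves (i).

Consequently $\varphi_t(\Gamma^+)$ eventually leaves every compact set. Reversibility gives (ii). ∎

**Lemma 5.** *There is $\tau>0$, depending only on $P$, such that for small $\varepsilon$ every orbit segment of duration $\tau$ in $r\le r_*$ meets a ray.*

*Proof.* Otherwise, letting $\varepsilon\to0$ and the duration tend to infinity, we obtain a nonempty compact invariant set $Y$ for $P$ over the closure of one cell. It contains no state at the origin and no state with $G\le0$. Hence $\ell\ne0$ on $Y$ wherever $f\le0$.

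The part of the closed cell where $f\le0$ is empty or is a sector bounded on one side by a main ray. There $|\dot\theta|$ is bounded below on $Y$, so an orbit in that part would cross the main ray in one time direction. Thus $f>0$ on $Y$.

Where $f>0$ in the cell, $f'$ does not change sign, so $\ell$ is monotone along orbits of $Y$. It is then constant on an orbit in a limit set. On that orbit $f'(\theta)=0$, so the orbit lies on an auxiliary ray and belongs to $T'$. It escapes, a contradiction. ∎

Fix $\varepsilon_0$ so that all the preceding statements hold.

### 3.2 Classification of the orbits

Let $X$ be the set of states whose forward orbits miss $\Gamma^-$. An orbit in $X$ crosses the rays transversally until it reaches the origin or enters some $F_a$.

Suppose it reaches the origin with velocity $e$. By the definition of $\Gamma^-$, the vector $-e$ lies in a hill $A_j$ and on no auxiliary ray. By (1) and Lemma 4, the orbit then escapes through channel $j+g+1$.

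**Words.** For $z\in X$ over a cell in $D_{j_0}$, list the indices $w_1,w_2,\dots$ of the main rays that its orbit crosses. Stop if it reaches the origin. If it enters $F_a$ without having reached the origin, complete the list by $a,a,a,\dots$. The time at which we begin this completion is immaterial, since only $R_a$ can be met afterwards.

Let $N_m$ count the crossings of auxiliary rays between letters $m-1$ and $m$. There are three possibilities.

- The word is infinite.
- The orbit reaches the origin after $m-1$ letters. We call this a *hit of level $m$*.
- After $m-1$ letters the orbit stays in one sector $D_j$ without escaping. We call it *confined*. By Lemma 5, $N_m=\infty$.

Put $w_0=j_0$. The *code* has $m$-th digit $0$ if $w_m=w_{m-1}$, and $1$ otherwise. Thus $0$ means turning back through the same main ray, and $1$ means going on to the next one. Completed letters are treated as crossings, so the first $m$ digits determine the first $m$ letters and the current sector. Powers denote repeated digits.

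**Labels.** Every $z\in M$ receives a label $\lambda(z)$, constant along orbits. Put $\lambda=a$ on $B_a$. A non-escaping orbit eventually lies in $X$, by Lemma 4. For such an orbit put

- $\lambda=a$ if its word is infinite and eventually equal to $a$;
- $\lambda=j+g+1$ if it is confined to $D_j$;
- $\lambda=*$ otherwise.

The word determines the label. In particular, a hit from $D_j$ and an orbit confined to $D_j$ have the same label.

In Lemmas 6–8, a *path* is a continuous map from a compact interval into $X$, lying over one cell. We attach words and labels to its parameters.

**Lemma 6.** *Let $s$ have at least $m$ letters. Let $J_m(s)$ be the connected component of $s$ in the set of parameters with at least $m$ letters.*

*(i) $J_m(s)$ is relatively open, and the first $m$ letters and $N_1,\dots,N_m$ are constant on it. An endpoint that does not belong to it is a hit of level at most $m$.*

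*(ii) If that endpoint is a hit of level $m$, all points of $J_m(s)$ close to it escape with the same label as the hit. They have code $v1^g0^\infty$, where $v$ is the common prefix of length $m$, and they satisfy $N_i\le\nu$ for $i>m$.*

*Proof.* (i) Openness and local constancy follow from transversality and the openness of the $F_a$. An excluded endpoint has $m'-1<m$ letters. If it were confined, transversality would make $N_{m'}$ arbitrarily large at nearby parameters. This contradicts constancy on $J_m(s)$, so the endpoint is a hit.

(ii) Let the hit come from $A_j$ with velocity $e$, and put $a=j+g+1$. The vector $e$ is parallel to no ray except possibly $R_a$.

Choose a short time interval around the hit. During it, every nearby orbit goes from $A_j$ to a state of $F_a$ over $S_a$, with velocity close to $e$. It therefore crosses each ray other than $R_a$ at most once. If it met the origin, it would arrive from $A_j$ and be a hit of level $m$, so it would not belong to $J_m(s)$.

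Its word thus continues, from position $m$, in one of the two ways
$$
j+1,\dots,j+g,\,a,a,\dots\qquad\text{or}\qquad j,\dots,j-g+1,\,a,a,\dots
$$
Since $a\equiv j-g \pmod n$, both give the digits $1^g0^\infty$ after position $m$. Each auxiliary ray is crossed at most once after letter $m$. ∎

By (i), all points of a path without hits have the same word, and hence the same label.

### 3.3 Unbounded orbits

Let $v$ be a finite binary string and let $0\le d<d'\le g$. A *beam* with prefix $v$ and type $(d,d')$ is a compact parameter interval such that:

- every point has a code beginning with $v$;
- the two endpoints escape, with codes $v1^d0^\infty$ and $v1^{d'}0^\infty$;
- both endpoints satisfy $N_i\le\nu$ for $i>|v|$.

A beam of type $(0,g)$ is *full*.

**Lemma 7.** *A path with nonconstant label contains a beam.*

*Proof.* The path contains a hit. Let $m$ be the lowest level of a hit. By Lemma 6, all points share their first $m-1$ letters. So all points without an $m$-th letter have the same label $a$.

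Choose $s$ with $\lambda(s)\ne a$. It has $m$ letters, and $J_m(s)$ ends at a hit of level $m$. Near that hit choose $s_1\in J_m(s)$ as in Lemma 6(ii). It has label $a$ and code $v1^g0^\infty$, with $|v|=m$.

The labels of $s_1$ and $s$ differ, so there is a hit between them. Its lowest level $m'$ exceeds $m$. On the interval between $s_1$ and $s$, the component $J_{m'}(s_1)$ ends at a hit of level $m'$. Near it choose $s_2\in J_{m'}(s_1)$ with code $v'1^g0^\infty$, where $|v'|=m'$.

The code of $s_1$ is $v'1^d0^\infty$ with $d=\max(g+m-m',0)<g$. So $s_1$ and $s_2$ bound a beam. ∎

**Lemma 8.** *Consider a beam with prefix $v$ and type $(d,d')$.*

*(i) If $d\ge1$, it contains a beam with prefix $v1$ and type $(d-1,d'')$ for some $d''$.*

*(ii) If $d=0$, it contains a full beam with prefix $v0$, and a beam with prefix $v1$ and type $(d'-1,g)$.*

*On each new beam, $N_{|v|+1}\le\nu$.*

*Proof.* Put $m=|v|$ and restrict the path to the beam. Any hit in it has level at least $m+1$.

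(i) Let $s$ be the endpoint with code $v1^d0^\infty$. If $J_{m+1}(s)$ is the whole beam, that interval has prefix $v1$ and type $(d-1,d'-1)$. Otherwise $J_{m+1}(s)$ ends at a hit of level $m+1$. Cutting it just before the hit gives type $(d-1,g)$, by Lemma 6(ii).

(ii) The endpoints have different digits in position $m+1$. The component $J_{m+1}$ of each therefore ends at a hit of level $m+1$. Cut both components just before their hits. The first interval has endpoint codes $v0\,0^\infty$ and $v0\,1^g0^\infty$. The second has endpoint codes $v1\,1^{d'-1}0^\infty$ and $v1\,1^g0^\infty$.

Each new beam shares an endpoint with the old one, and $N_{m+1}$ is constant on it. This gives the last claim. ∎

By repeating (i) and then applying (ii), we find a full beam inside any beam. Similarly, a full beam with prefix $v$ contains full beams with prefixes $v0$ and $v1^g0$. Hence it contains full beams with prefixes

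$$
v\beta_0\ \text{ and }\ v\beta_1,\qquad \beta_0=1^g0,\quad \beta_1=01^g0.\tag{4}
$$

**Proposition 9.** *Every continuous path in $M$ with nonconstant label meets all $n$ basins. After application of some $\varphi_t$, it contains a full beam.*

*Proof.* By connectedness, the label fails to be locally constant at some parameter $s$. That state does not escape, because the basins are open. By Lemma 4(ii), we may flow the path until it lies in $X$. We may also arrange that the state at $s$ lies over a cell. A short subpath around $s$ then satisfies the hypothesis of Lemma 7, so it contains a full beam.

Let $a$ be the last letter of its prefix $v$. The endpoint with code $v0^\infty$ lies in $B_a$. Appending $\beta_0$ advances the last letter by $g$ steps in the sense of the last crossing. Appending $\beta_1$ advances it by $g$ steps in the opposite sense. So (4) provides full beams with last letters $a+g$ and $a-g$. Since $\gcd(g,n)=1$, iteration reaches every channel. ∎

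*Proof of Theorem 1(a).* A path meeting two basins has nonconstant label, so Proposition 9 applies. ∎

### 3.4 Bounded orbits and the dimension of the boundary

Let $\sigma$ parametrize a full beam with prefix $v$. By (4), each $\omega\in\{0,1\}^{\mathbb N}$ determines nested full beams with prefixes $v\beta_{\omega_1}\cdots\beta_{\omega_j}$. Let $s_\omega$ be the limit of their left endpoints.

The code of $s_\omega$ is $v\beta_{\omega_1}\beta_{\omega_2}\cdots$, and $N_i\le\nu$ for $i>|v|$. This code is not eventually zero, so $s_\omega$ has label $*$ and does not escape. It is, however, a limit of escaping parameters. By Proposition 9, every parameter interval around $s_\omega$ meets all $n$ basins.

Put $\Theta=(g+2)(\nu+1)\tau$. Let $\Lambda$ be a Lipschitz constant for the vector field on a convex subset of $\mathbb R^4$ containing $M\cap\{r\le r_*\}$. Both constants can be chosen to depend only on $P$.

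**Lemma 10.** *The set $\{\sigma(s_\omega)\}$ has Hausdorff dimension at least $\kappa=\log2/(\Lambda\Theta)$. The entropy of the flow on $K$ is at least $\log 2/\Theta$.*

*Proof.* The non-escaping states of the beam form a compact set. Their orbits enter $r<r_*$ within a bounded time and stay there. Let $C$ be the closure of the union of these forward orbits.

The set $C$ is compact and forward invariant, and it misses $\Gamma^+$. Each of its points lies in $X$ or in $K$, so it also misses $\Gamma^-$. Thus $C$ stays away from the origin, and $|\dot\theta|$ is bounded below on $C$ in a thin wedge around each ray. Consequently there is $\eta>0$ with the following property: two of these orbits that stay $\eta$-close up to time $t+1$ have the same crossing sequence, as far as either has proceeded by time $t$.

Suppose that $\omega$ and $\omega'$ first differ at position $j+1$. Their codes differ within the first $|v|+j(g+2)+1$ digits. By Lemma 5 and the bound $N_i\le\nu$, the corresponding crossings occur by time $j\Theta+\text{const}$. The two orbits must therefore become $\eta$-separated by a time $j\Theta+t_1$, with $t_1$ independent of $\omega$ and $\omega'$. Gronwall's inequality gives

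$$
|\sigma(s_\omega)-\sigma(s_{\omega'})|\ge c\,e^{-\Lambda\Theta j}=c\,2^{-j/\kappa}
$$

for some $c>0$. Give $\{0,1\}^{\mathbb N}$ the metric $2^{-j}$, for which it has Hausdorff dimension $1$. The surjection $\sigma(s_\omega)\mapsto\omega$ is Hölder with exponent $\kappa$, and the dimension bound follows.

The same argument gives $2^j$ orbits in $C$ that are pairwise $\eta$-separated by time $j\Theta+t_1$. So the entropy on $C$ is at least $\log2/\Theta$. Every invariant probability measure on $C$ is supported in $K$. By the variational principle, the bound also holds on $K$. ∎

*Proof of Theorem 1(b).* A ball around a boundary point contains a segment joining two basins. By (a), this segment meets all of them.

For the dimension, join two basins by a polygonal path in $\Omega$. The label is nonconstant on one of its segments. By Proposition 9, that segment has a subsegment with endpoints in different basins. Since basins are open, the same holds for all nearby parallel segments.

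The maps $\Phi$ and $\varphi_t$ are locally Lipschitz. By Proposition 9 and Lemma 10, each of these segments therefore contains a set of boundary points of dimension at least $\kappa$.

A set of zero $(\mu-1+\kappa')$-dimensional Hausdorff measure meets almost every line of a given direction in a set of zero $\kappa'$-dimensional measure [15, Theorem 7.7]. Applying this for each $0<\kappa'<\kappa$ proves (b). ∎

*Proof of Theorem 1(c).* The states over the main rays with $r=r_*$, $\dot r=0$ and $\ell>0$ lie in the $n$ different basins, by Lemma 3. They can be joined through states with $\dot r=0$ and $\ell>0$, by moving along the main rays and around a small circle about the origin. Hence a full beam exists, and Lemma 10 gives the lower bound.

The time-one map on $K\subset\mathbb R^4$ has Lipschitz constant at most $e^\Lambda$. Its entropy is therefore at most $4\Lambda$. ∎

*Proof of Theorem 1(d).* Here $g=1$, so every beam is full. By Lemma 8(ii), any sequence of digits can be appended to its prefix. Each digit selects one of the two sectors different from the current one.

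Choose the digits so that every finite sequence of sectors with distinct consecutive terms occurs infinitely often. The nested beams contain a non-escaping state with this code and with $N_i\le\nu$ after the prefix. Its crossings are uniformly transversal, and the times between them are bounded above and below.

Given a bi-infinite sequence, take states on this orbit at the centres of occurrences of longer and longer central blocks. Any limit point lies in $K$ and follows the given sequence. ∎

*Proof of Corollary 2.* Part (i) follows from property 2 of Section 2. Entropy is multiplied by the reciprocal of the time scale.

In part (ii), the condition on $E$ gives $\rho\ge C^{1/7}$ and $\delta\rho^4\ge C^{4/7}$. By (2), Theorem 1 applies to $P_7$ once $C$ is large. The entropy factor is $E^{1/2}/\rho=\delta^{1/7}E^{5/14}$.

The states with $\dot r=0$ and $\dot\theta>0$ depend smoothly on $(x,y)$ in the punctured interior of the allowed region. The component containing the main rays meets all three basins, as in the proof of (c). Now apply (b) with $\mu=2$. ∎

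## 4 Conclusions

The smoothing of the exit basins observed in [9] never becomes complete. For every $\delta>0$ and every sufficiently high energy, each boundary point between two basins also borders the third. The uncertainty exponent, which is the codimension of the boundary in the box-counting sense, stays at most $1-\kappa$, whereas a smooth boundary would give $1$. The constant $\kappa$ depends on neither $E$ nor $\delta$.

Measured by topological entropy, the seventh-order terms eventually increase the chaos. At fixed $\delta>0$, the ratio of the entropy to that of the classical system grows like $E^{4/21}$. The growth comes from the shorter time scale of the orbits. Both systems realize every itinerary among the three sectors.

The conclusions of Theorem 1 hold for every polynomial potential with admissible leading form, whatever its lower-order terms. In particular, they establish at every positive energy the Wada property reported in [4] for harmonic potentials, when the degree is odd.

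The constants $C$ and $\kappa$ come from compactness arguments and are not explicit, so no claim is made about the particular energies plotted in [9]. The theorem concerns points adjacent to at least two basins, and it does not exclude islands of stability. It does not estimate the percentage of chaotic orbits below the escape energy. The proof also does not extend to even degree, where an orbit through the origin need not escape in either time direction.
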